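# Optimal Signatures and Even Cumulants in Heavily Loaded CDMA Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies signature design for an overloaded synchronous code-division multiple-access (CDMA) system whose users draw their symbols from a fixed non-Gaussian distribution. With Gaussian symbols, every Welch-bound-equality (WBE) signature set maximizes the sum rate. With other symbols the maximum is unknown, and the standing benchmark is the rate of a randomly rotated WBE set. We determine the exact leading term of the smallest possible loss relative to Gaussian symbols as the load grows, for every sub-Gaussian symbol distribution and every signal-to-noise ratio (SNR). This term depends only on the first nonzero even cumulant beyond the variance. The converse applies to every signature matrix of every size. The matching construction cancels the odd cumulants at asymptotically no cost. Random WBE signatures do not cancel them, and for skewed symbols their loss exceeds the optimal loss by a factor that grows at least linearly with the load.

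## I. Introduction

When a multiple-access system has more users than signal dimensions, the signatures cannot be orthogonal, and their choice affects the sum rate. For Gaussian symbols this choice is well understood. The rate depends only on the singular values of the signature matrix, and it is largest when they are equal [1], [2].

Practical symbols are not Gaussian, and then the singular vectors matter as well. Finding the best signatures for a given symbol distribution is an open problem. Using the replica method, Kitagawa and Tanaka [3] found that randomly rotated WBE sets are the best among orthogonally invariant ensembles, even for non-Gaussian symbols. Their analysis does not cover signatures with other structure.

A system with two users and one chip shows why structure can matter. Compare the outputs $x_1+x_2+z$ and $x_1-x_2+z$. The two signature matrices have the same singular value. However, the third cumulants of the symbols add in the first output and cancel in the second, while the fourth cumulants add in both. This suggests that a designer can remove odd cumulants but not even ones. The difficulty is that cancellation requires correlated signatures, and correlation increases the effect of the even cumulants.

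In this paper, we resolve this tradeoff for heavily loaded systems. Let $\rho$ be the number of chips per user, let $s$ be the SNR per chip, and put $\varepsilon=\rho s/(1+s)$. Let $\kappa_k$ be the first nonzero cumulant of even order $k\ge4$ of the normalized symbol. We prove that the optimal rate per user is

$$C(\rho,s)=\frac{\rho}{2}\log(1+s)-\left(\frac{\kappa_k^2}{2\,k!}+o(1)\right)\varepsilon^k,\qquad \rho\to0. \tag{1}$$

In contrast, random WBE signatures lose at least $(\kappa_3^2/12+o(1))\varepsilon^3$. For skewed symbols, such as the on-off symbols of activity detection, the benchmark therefore has the wrong order of magnitude for the loss.

### A. Related Work

For signatures with independent entries, the large-system rate was predicted in [4], [5]. It was bounded in [6] and established in [7]–[9]. Orthogonally invariant signatures were analyzed by the replica method in [3], [10], and rigorously for a subclass in [11]. All of these results concern a prescribed random ensemble.

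Less is known when the signatures are optimized. Bounds for binary signatures are given in [12], and numerical searches are reported in [13]. The related problem of optimal linear encoding is studied in [14], mainly at high SNR. We know of no published bound that gives the order of the loss in (1).

Several ideas used here come from other settings. Cumulant and Hermite expansions of entropy appear in [15], [16]. Skewed inputs were used to refute Gaussian-based predictions for interference channels in [15] and for intersymbol interference channels in [17]. Our cancelling blocks come from the pseudorandom graphs without short odd cycles of Alon [18] and Alon and Kahale [19]. We combine the blocks by adding users in small batches, in the manner of the cavity method [20], and we analyze this by a barrier argument of Hamilton–Jacobi type (see [21]). No replica formula is needed in the proof of (1).

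### B. Organization

Section II defines the model and the rate loss. Section III bounds the loss of random WBE signatures. Section IV proves the converse, and Section V gives the construction that meets it. Section VI evaluates the result for several symbol distributions, and Section VII concludes.

### C. Notation

All quantities are real, and logarithms are natural. The symbols $z$ and $Z$ denote standard Gaussian vectors that are independent of everything else. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the operator norm. The relative entropy of the law of $w$ with respect to the standard Gaussian law is $\mathcal D(w)$. The monic Hermite polynomial of degree $j$ is $H_j$.

## II. Overloaded CDMA System Model

Let $X$ be a sub-Gaussian, non-Gaussian random variable with mean zero, variance one and cumulants $\kappa_j$. A system with $K$ users and $N$ chips has output

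$$y=Ax+z,$$

where $x$ consists of $K$ independent copies of $X$ and the columns of $A\in\mathbb R^{N\times K}$ are the signatures. For $0<\rho<1$ and $s>0$, define

$$C(\rho,s)=\sup\left\{\frac{I(x;y)}{K}\;:\;K\ge1,\ N\le\rho K,\ \operatorname{tr}AA^T\le\rho Ks\right\}.$$

Taking direct sums shows that the same rates are approached by arbitrarily large systems. The *rate loss* is

$$\Lambda(\rho,s)=\frac\rho2\log(1+s)-C(\rho,s).$$

The whitened output $w=(I+AA^T)^{-1/2}y$ has identity covariance, and hence

$$I(x;y)=\tfrac12\log\det(I+AA^T)-\mathcal D(w). \tag{2}$$

Let $k=2r$ be the least even integer $k\ge4$ with $\kappa_k\ne0$. Throughout the paper,

$$\sigma=\frac{s}{1+s},\qquad \varepsilon=\rho\sigma,\qquad c=\frac{\kappa_k^2}{2\,k!}.$$

*Remark 1:* The integer $k$ exists. Otherwise the difference of two independent copies of $X$ would be Gaussian, and so would $X$ by Cramér's theorem.

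*Remark 2:* The model covers every finite real constellation with any symbol probabilities, since the receiver can subtract a nonzero mean. The constraint is on the total signature energy, so unequal powers are allowed.

## III. Rate Loss of Random WBE Signatures

For a random vector $V\in\mathbb R^d$ with mean zero and identity covariance, put

$$\Delta_V(t)=\frac1d\,\mathcal D\big(\sqrt t\,V+\sqrt{1-t}\,Z\big),\qquad 0\le t<1 .$$

Then $\Delta_V(t)\le-\frac12\log(1-t)$. If $W=\sqrt\tau\,V+\sqrt{1-\tau}\,Z$ and $Z'$ is an independent copy of $Z$, then

$$\frac1d\,I\big(W;\sqrt\Gamma\,W+Z'\big)=\frac12\log(1+\Gamma)-\Delta_V\Big(\frac{\tau\Gamma}{1+\Gamma}\Big). \tag{3}$$

We first record the standard behavior of $\Delta_V$ near zero.

**Lemma 1.** *Suppose that $V$ is sub-Gaussian and that its cumulant tensors of orders $3,\dots,l-1$ vanish. Let $\mathcal K$ be its cumulant tensor of order $l\ge3$. Then, as $t\to0$,*

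$$\Delta_V(t)=\Big(\frac{|\mathcal K|^2}{2\,d\,l!}+o(1)\Big)t^l .$$

*Proof:* Let $L_t$ be the density of $\sqrt t\,V+\sqrt{1-t}\,Z$ relative to the standard Gaussian law. Its Hermite expansion is $L_t=1+\sum_{j\ge1}t^{j/2}p_j$. The coefficients of $p_j$ are the Taylor coefficients of order $j$ of $\xi\mapsto\mathbb E\exp(\xi\cdot V-|\xi|^2/2)$. Thus $p_j=0$ for $j<l$, and $\mathbb E\,p_l(Z)^2=|\mathcal K|^2/l!$.

Let $V'$ be an independent copy of $V$. Mehler's formula gives

$$\mathbb E\,L_t(Z)^2\le(1-t^2)^{-d/2}\,\mathbb E\exp\frac{t\,V\cdot V'}{1-t^2},$$

which is finite for small $t$. Therefore $t^{-l/2}(L_t-1)\to p_l$ in $L^2$.

The relative entropy equals $\mathbb E\,\phi(L_t(Z)-1)$, where $\phi(u)=(1+u)\log(1+u)-u$. We have $0\le\phi(u)\le u^2$, and $\phi(u)/u^2\to\frac12$ as $u\to0$. The claim follows by uniform integrability. ∎

The next bound is a consequence of the known formula for Gaussian signatures. We use it only for comparison.

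**Theorem 2.** *Let $A=\sqrt s\,U$, where $U$ is uniformly distributed among $N\times K$ matrices with orthonormal rows. If $K\to\infty$ and $N/K\to\rho$, then*

$$\limsup\frac1K\,I(x;y\mid U)\le\frac\rho2\log(1+s)-\Delta_X(\varepsilon).$$

*Proof:* Put $\beta=1/\rho$ and $W=\sqrt\sigma X+\sqrt{1-\sigma}Z$. Let $v$ consist of $K$ independent copies of $W$, and let $\Phi\in\mathbb R^{N\times K}$ have independent $\mathcal N(0,1/N)$ entries. Since $W$ has a finite third moment, the main theorem of [8], specialized to the linear Gaussian channel, gives for every $t>0$

$$\frac1N I\big(v;\Phi v+\sqrt t\,z\mid\Phi\big)\to\inf_{J>0}\Big\{\beta I\big(W;\sqrt J\,W+Z'\big)+\tfrac12\big(tJ-1-\log tJ\big)\Big\}.$$

Use $h(\Phi v\mid\Phi)\le h(\Phi v+\sqrt t\,z\mid\Phi)$, take $J=1/(\beta-1)$, apply (3), and let $t\to0$. With $E_\beta=\int_{\beta-1}^\beta\log u\,du$, we obtain

$$\limsup\frac1N h(\Phi v\mid\Phi)\le\tfrac12\log(2\pi e)+\tfrac12E_\beta-\beta\Delta_X(\varepsilon).$$

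The determinant of $N\Phi\Phi^T$ is a product of chi-square variables with $K,\dots,K-N+1$ degrees of freedom. Hence $\frac1N\mathbb E\log\det\Phi\Phi^T\to E_\beta$.

We may take $U=(\Phi\Phi^T)^{-1/2}\Phi$, and the whitened output then has the law of $Uv$. Its average relative entropy is therefore at least $N\beta\Delta_X(\varepsilon)-o(N)$. Now apply (2). ∎

By Lemma 1, random WBE signatures pay for the first nonzero cumulant beyond the variance, whether its order is odd or even.

## IV. Rate Loss of Arbitrary Signatures

We now show that no signature matrix can hide the cumulant $\kappa_k$. Let

$$M=A^T(I+AA^T)^{-1}A,\qquad m=\frac1K\operatorname{tr}M .$$

The linear minimum mean-square error estimate of $x$ is $\hat x=A^T(I+AA^T)^{-1}y$. It has covariance $M$, and

$$\hat x_i=M_{ii}x_i+\sum_{j\ne i}M_{ij}x_j+\text{independent Gaussian noise}. \tag{4}$$

Each estimate is contaminated by the other users. They add $\kappa_l\sum_{j\ne i}M_{ij}^l$ to its cumulant of order $l\ge3$. For even $l$, this has the same sign as the contribution of user $i$. We use this fact to build a test that distinguishes $w$ from a Gaussian vector.

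Two lemmas are needed. The first controls the test under the Gaussian law.

**Lemma 3.** *Let $F:\mathbb R^N\to\mathbb R$ be smooth and bounded, with bounded derivatives, and suppose that $\|\nabla^2F\|\le\lambda<\frac12$ everywhere. Then*

$$\log\mathbb E\,e^{F(Z)}\le\mathbb E F(Z)+\frac{\operatorname{var}F(Z)}{2(1-2\lambda)} .$$

*Proof:* Let $B_t$ be a standard Brownian motion. The formula of Boué and Dupuis [22] states that

$$\log\mathbb E\,e^{F(B_1)}=\sup_v\ \mathbb E\Big[F(Y_1)-\frac12\int_0^1|v_t|^2dt\Big],\qquad Y_t=B_t+\int_0^tv_u\,du,$$

where $v$ ranges over adapted processes with $\nu^2=\mathbb E\int_0^1|v_t|^2dt<\infty$.

Put $F_t(u)=\mathbb E F(u+B_1-B_t)$. Itô's formula gives

$$\mathbb EF(Y_1)=\mathbb EF(Z)+\mathbb E\int_0^1\nabla F_t(Y_t)\cdot v_t\,dt,\qquad \mathbb E\int_0^1|\nabla F_t(B_t)|^2dt=\operatorname{var}F(Z).$$

Also, $|\nabla F_t(Y_t)-\nabla F_t(B_t)|\le\lambda\int_0^1|v_u|\,du$. By the Cauchy–Schwarz inequality, the expression under the supremum is at most

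$$\mathbb EF(Z)+\nu\sqrt{\operatorname{var}F(Z)}-(\tfrac12-\lambda)\nu^2 .$$

Maximizing over $\nu$ proves the lemma. ∎

The second lemma uses the subadditivity inequality of Carlen and Cordero-Erausquin [23]. If unit vectors $e_i$ and weights $c_i\ge0$ satisfy $\sum_ic_ie_ie_i^T\preceq I$, then

$$\sum_ic_i\,\mathcal D(e_i\cdot w)\le\mathcal D(w). \tag{5}$$

The inequality is usually stated for $\sum_ic_ie_ie_i^T=I$. The form above follows by adding vectors to the family.

**Lemma 4.** *For every $\delta>0$ there is $m_0>0$, depending only on $\delta$ and the law of $X$, such that every matrix $A$ with $m\le m_0$ satisfies $\mathcal D(w)\ge(c-\delta)Km^k$.*

*Proof:* Assume $m>0$. Put $\alpha=1-1/k$ and $T=\{i:M_{ii}\ge\alpha m\}$. Bernoulli's inequality gives $\alpha^r>\frac12$.

For $i\in T$, write $u_i=\hat x_i/\sqrt{M_{ii}}=e_i\cdot w$. The $e_i$ are unit vectors, and $e_i\cdot e_j=M_{ij}/\sqrt{M_{ii}M_{jj}}$. Moreover, $\sum_{i\in T}M_{ii}e_ie_i^T\preceq AA^T(I+AA^T)^{-1}\preceq I$. Together with (5), this gives

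$$\sum_{i\in T}e_ie_i^T\preceq\frac{I}{\alpha m},\qquad \sum_{i\in T}\mathcal D(u_i)\le\frac{\mathcal D(w)}{\alpha m}. \tag{6}$$

*The test function.* By solving a Vandermonde system, choose $b_0,\dots,b_r$ so that $\sum_lb_l\,l^{2j}$ equals $0$ for $0\le j<r$ and equals $(-1)^rk!$ for $j=r$. For small $t>0$, define

$$g(u)=t^{-k}\sum_{l=0}^rb_l\,e^{l^2t^2/2}\cos(ltu).$$

Below, implied constants depend only on the law of $X$, while $C_t$ may also depend on $t$.

We have $e^{\omega^2/2}\cos\omega u=\sum_j(-1)^j\omega^{2j}H_{2j}(u)/(2j)!$. Hence $g=H_k+\sum_{j>r}g_jH_{2j}$, with $\sum_{j>r}g_j^2(2j)!=O(t^4)$. It follows that $\mathbb E\,g(e_i\cdot Z)=0$ and

$$\mathbb E\,g(e_i\cdot Z)\,g(e_j\cdot Z)\le(1+O(t^4))\,k!\,(e_i\cdot e_j)^k. \tag{7}$$

*Its mean under the true law.* By (4), $u_i=\sum_ja_{ij}x_j$ plus independent Gaussian noise, where $a_{ij}=M_{ij}/\sqrt{M_{ii}}$. Since $u_i$ has variance one, $\sum_ja_{ij}^2\le1$. Put $S_i=\sum_ja_{ij}^k\le1$.

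Let $\varphi$ be the characteristic function of $X$. For $|\omega|\le rt$, set

$$\zeta=e^{\omega^2/2}\,\mathbb E\,e^{\mathrm i\omega u_i}=\prod_je^{\omega^2a_{ij}^2/2}\varphi(\omega a_{ij}).$$

Only even cumulants enter the Taylor series of $\log|\varphi|$. Therefore

$$|\zeta|=1+(-1)^r\frac{\kappa_k}{k!}\,\omega^kS_i+O(t^{k+2}S_i).$$

The odd cumulants affect only the phase of $\zeta$, which we control by Pinsker's inequality:

$$0\le|\zeta|-\operatorname{Re}\zeta\le\tfrac12|\zeta-1|^2\le e^{\omega^2}\,\mathcal D(u_i).$$

Applying these estimates at $\omega=0,t,\dots,rt$ gives

$$\big|\mathbb E\,g(u_i)-\kappa_kS_i\big|\le O(t^2)\,S_i+C_t\,\mathcal D(u_i). \tag{8}$$

*The variational bound.* Let

$$F(w)=\frac{\kappa_km^r}{k!}\sum_{i\in T}g(e_i\cdot w).$$

By (6), $\|\nabla^2F\|\le C_tm^{r-1}$. Also by (6), the last term of (8) contributes at most $C_tm^{r-1}\mathcal D(w)$ to $\mathbb EF(w)$ in absolute value.

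Fix a small $\eta>0$. Choose $t$ small, and then choose $m_0$ small, recalling that $r\ge2$. Combine the Donsker–Varadhan inequality $\mathcal D(w)\ge\mathbb EF(w)-\log\mathbb Ee^{F(Z)}$ with Lemma 3, (7) and (8). The result is

$$(1+\eta)\,\mathcal D(w)\ge c\,m^r\sum_{i\in T}\sum_{j=1}^K\frac{M_{ij}^k}{M_{ii}^r}\left[2(1-\eta)-(1+\eta)\,\mathbf 1_{j\in T}\Big(\frac m{M_{jj}}\Big)^r\right].$$

Since $\alpha^{-r}<2$, every bracket is positive when $\eta$ is small. Since $k$ is even, we may discard all terms with $j\ne i$. Writing $\mu_i=M_{ii}/m$, we get

$$\mathcal D(w)\ge(1-O(\eta))\,c\,m^k\sum_{i\in T}(2\mu_i^r-1).$$

Finally, $(2\mu^r-1)\mathbf 1_{\mu\ge\alpha}\ge1+k(\mu-1)$ for all $\mu\ge0$. For $\mu\ge\alpha$ this is convexity, and for $\mu<\alpha$ the right side is negative. The $\mu_i$ average to one over all $K$ users, so the last sum is at least $K$. ∎

We can now prove the converse. It is uniform in the SNR.

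**Theorem 5.** *For every $\delta>0$ there is $\varepsilon_0>0$ such that $\Lambda(\rho,s)\ge(c-\delta)\varepsilon^k$ whenever $\varepsilon\le\varepsilon_0$.*

*Proof:* Fix an admissible matrix $A$. Let $G$ be a random variable that equals each of the $N$ eigenvalues of $AA^T$ with probability $1/(\rho K)$, and equals zero with the remaining probability. Then $\mathbb EG\le s$, and $m=\rho\,\mathbb E[G/(1+G)]\le\varepsilon$.

Put $\xi=(1+G)/(1+s)$ and $\ell=\mathbb E[\xi-1-\log\xi]\ge0$. Since $\mathbb E\xi\le1$,

$$\mathbb E\log(1+G)\le\log(1+s)-\ell .$$

Furthermore,

$$\sigma-\frac G{1+G}=\frac{1-\xi}{1+G}\le(1-\xi)_+\le\sqrt{2(\xi-1-\log\xi)} .$$

Thus $m\ge\varepsilon-\rho\sqrt{2\ell}$, and convexity gives $m^k\ge\varepsilon^k-k\varepsilon^{k-1}\rho\sqrt{2\ell}$.

Assume $\delta<c$, and put $c'=c-\delta/2$. For small $\varepsilon$, equation (2) and Lemma 4 give

$$\frac\rho2\log(1+s)-\frac{I(x;y)}K\ \ge\ \frac{\rho\ell}2+c'\varepsilon^k-c'k\varepsilon^{k-1}\rho\sqrt{2\ell}\ \ge\ c'\varepsilon^k-\rho\,(c'k)^2\varepsilon^{2k-2}.$$

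The last term is $o(\varepsilon^k)$, uniformly in $A$, $\rho$ and $s$. ∎

## V. Cumulant-Cancelling Signature Design

The proof of Lemma 4 discards the terms $M_{ij}^k$ with $j\ne i$. An optimal design must make these terms negligible, and yet use the same correlations to cancel the lower odd powers. We do this in two stages. An inner matrix cancels the odd cumulants within a group of users. An outer matrix then mixes many such groups.

### A. Inner Matrix

The following construction is that of [18], [19], read as a signature matrix.

**Lemma 6.** *For every $\delta>0$ there is a $d\times n$ matrix $B$, with orthonormal rows and with columns $b_1,\dots,b_n$, such that*

$$\sum_jb_j^{\otimes l}=0\quad\text{for all odd }l<k,\qquad\qquad \sum_{i,j}(b_i\cdot b_j)^k\le(1+\delta)\,n\Big(\frac dn\Big)^k .$$

*Proof:* Let $q$ be a large power of two, and let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. For $u\in\mathbb F_q$, put

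$$\pi(u)=(u,u^3,\dots,u^{2k-3})\in\mathbb F_q^{k-1}.$$

We use two classical facts [24].

- *BCH bound:* Any $2k-2$ or fewer of the vectors $\pi(u)$, with $u$ distinct and nonzero, are linearly independent over $\mathbb F_2$.
- *Weil–Carlitz–Uchiyama bound:* If $P\in\mathbb F_q[u]$ has odd degree, then $\big|\sum_u(-1)^{\operatorname{Tr}P(u)}\big|\le(\deg P-1)\sqrt q$.

For $i=0,1$, let $E_i=\{u\ne0:\operatorname{Tr}u^{2k-1}=i\}$. The second fact gives $|E_i|=q/2+O(\sqrt q)$. Put

$$S=\{\pi(u)+\pi(u'):u\in E_0,\ u'\in E_1\}.$$

By the first fact, $S$ has $d=|E_0||E_1|$ elements. Consider a sum of an odd number $l<k$ of elements of $S$, with repetitions allowed. It involves at most $2k-2$ vectors $\pi(u)$, and some $u\in E_0$ occurs an odd number of times. The sum is therefore nonzero.

Index the rows of $B$ by $a\in S$, and the columns by the $n=q^{k-1}$ additive characters $\chi$ of $\mathbb F_q^{k-1}$. Set $B_{a\chi}=\chi(a)/\sqrt n$. The rows are orthonormal. The entries of $\sum_\chi b_\chi^{\otimes l}$ are $n^{-l/2}\sum_\chi\chi(a_1+\dots+a_l)$, and these vanish for odd $l<k$.

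If $\chi$ is nontrivial, then $\chi(\pi(u))=(-1)^{\operatorname{Tr}P(u)}$ for a polynomial $P$ of odd degree at most $2k-3$. Applying the second fact to $P$ and to $P+u^{2k-1}$ gives

$$\Big|\sum_{u\in E_i}\chi(\pi(u))\Big|\le2k\sqrt q .$$

Hence distinct columns have inner product at most $4k^2q/n$ in absolute value, while each column has squared norm $d/n$. Consequently,

$$\sum_{i,j}(b_i\cdot b_j)^k\le n\Big(\frac dn\Big)^k\left[1+q^{k-1}\Big(\frac{4k^2q}d\Big)^k\right]=n\Big(\frac dn\Big)^k\big(1+O(1/q)\big).\qquad∎$$

Fix such a matrix $B$, and let $V=B(X_1,\dots,X_n)^T$ for independent copies $X_j$ of $X$. The vector $V$ is sub-Gaussian with identity covariance. Its cumulant tensor of order $l$ is $\kappa_l\sum_jb_j^{\otimes l}$, which vanishes for $3\le l<k$. Lemma 1 gives

$$\Delta_V(t)=(c_V+o(1))\,t^k,\qquad 0<c_V\le(1+\delta)\,c\,(d/n)^{k-1}. \tag{9}$$

*Remark 3:* The matrix $B=(1,-1)/\sqrt2$ from Section I also cancels the odd cumulants, but it has a factor $2$ in place of $1+\delta$. Lemma 6 avoids this cost by spreading the cancellation over many weakly correlated users.

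### B. Outer Matrix

Fix $s$, and hence $\sigma<1$. A *mixing matrix* is a random $N\times Q$ matrix $U$ with orthonormal rows, where $d$ divides $Q$. Its *load* is $Q/N$.

Let $v$ consist of $Q/d$ independent copies of $V$, independent of $U$. For $0\le\tau\le\sigma$, put

$$y_\tau=U\big(\sqrt\tau\,v+\sqrt{1-\tau}\,z\big),\qquad f_U(\tau)=\tfrac12\log(2\pi e)-\tfrac1Nh(y_\tau\mid U).$$

Thus $f_U$ is the average relative entropy per chip. Let $J_U(\tau)$ be the Fisher information per chip of $y_\tau$ given $U$.

We use three standard facts [25]. De Bruijn's identity gives $J_U(\tau)=1+2\tau f_U'(\tau)$. Next, $1\le J_U(\tau)\le1/(1-\tau)$. Finally, the Blachman–Stam inequality shows that $(J_U(\tau)-1)/\tau$ is nondecreasing. Hence

$$f_U\ \text{is convex},\qquad 0\le f_U'\le\frac1{2(1-\sigma)} . \tag{10}$$

For $0<b\le\frac12$, put $\gamma=b/(1-b)\le1$. For $u\ge-1$, define

$$G_b(\tau,u)=\frac12\log(1+bu)-\Delta_V\Big(\frac{\tau b(1+u)}{1+bu}\Big).$$

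This is the mutual information (3) at $\Gamma=\gamma(1+u)$, minus $\frac12\log(1+\gamma)$. In particular, $G_b\ge-\frac12$. By the I-MMSE relation [26], $G_b$ is nondecreasing and $\frac12$-Lipschitz in $u$.

The next lemma describes the effect of adding a batch of users.

**Lemma 7.** *Let $U$ be a mixing matrix of load $\beta$, and let $\eta>0$. There are mixing matrices $U_L$, whose loads are at least $\beta+\eta$ and converge to $\beta+\eta$, such that for every $\tau\in[0,\sigma]$,*

$$\limsup_{L\to\infty}f_{U_L}(\tau)\le f_U(\tau)-\eta\,G_b(\tau,\tilde J-1),$$

*where $\tilde\tau=\tau/(1+\eta\gamma)$ and $\tilde J=J_U(\tilde\tau)/(1+\eta\gamma)$.*

*Proof:* Let $U^\oplus$ be block diagonal, with $L$ independent copies of $U$ as its blocks. Put $n_L=\lceil\eta LN/d\rceil$. Let $\Phi=[\Phi_1\cdots\Phi_{n_L}]$ consist of $LN\times d$ blocks with independent $\mathcal N(0,\gamma/(LN))$ entries. Define

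$$U_L=(I+\Phi\Phi^T)^{-1/2}\,[\,U^\oplus\ \ \Phi\,].$$

Let $y^\oplus$ stack the $L$ corresponding copies of $y_\tau$. Let $W_1,\dots,W_{n_L}$ be independent copies of $\sqrt\tau V+\sqrt{1-\tau}Z$, and put

$$Y=y^\oplus+\sum_i\Phi_iW_i .$$

The output of $U_L$ is $(I+\Phi\Phi^T)^{-1/2}Y$. The inequalities of Hadamard and Jensen give $\mathbb E\log\det(I+\Phi^T\Phi)\le n_Ld\log(1+\gamma)$. Since the $W_i$ are independent,

$$h(Y\mid U^\oplus,\Phi)\ge L\,h(y_\tau\mid U)+n_L\,I(W_1;Y\mid U^\oplus,\Phi).$$

It therefore suffices to show that

$$\liminf_{L\to\infty}I(W_1;Y\mid U^\oplus,\Phi)\ge I\Big(W_1;\sqrt{\gamma\tilde J}\,W_1+Z'\Big). \tag{11}$$

Let $\psi(y,U)\in\mathbb R^N$ be bounded, with bounded first and second derivatives in $y$. Let $\Psi$ apply $\psi$ to each of the $L$ blocks, and consider the statistic $\Xi=\Phi_1^T\Psi(Y)$.

Write $Y=Y_0+\Phi_1W_1$. The pair $(Y_0,U^\oplus)$ is independent of $(\Phi_1,W_1)$. Given $W_2,\dots,W_{n_L}$, the vector $Y_0$ is $y^\oplus$ plus white Gaussian noise of variance $\gamma\sum_{i\ge2}|W_i|^2/(LN)$. This variance tends to $\eta\gamma$. By Taylor's theorem,

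$$\Xi=\Phi_1^T\Psi(Y_0)+\Phi_1^T\,\nabla\Psi(Y_0)\,\Phi_1W_1+\text{remainder}.$$

Each block contributes $O(L^{-3/2})$ to the expected norm of the remainder, so the remainder tends to zero in probability.

Put $\tilde y=y_\tau+\sqrt{\eta\gamma}\,z'$ with fresh noise $z'$, and set

$$P_1=\tfrac1N\,\mathbb E\operatorname{div}\psi(\tilde y,U),\qquad P_2=\tfrac1N\,\mathbb E|\psi(\tilde y,U)|^2 .$$

Condition on $(Y_0,U^\oplus)$, and apply the law of large numbers over the blocks. The first term of $\Xi$ is Gaussian, with covariance tending to $\gamma P_2I$. The matrix multiplying $W_1$ has mean tending to $\gamma P_1I$, and its entries have variance $O(1/L)$. Hence

$$(W_1,\Xi)\ \to\ \big(W_1,\ \gamma P_1W_1+\sqrt{\gamma P_2}\,Z'\big)\quad\text{in distribution}.$$

Data processing and the lower semicontinuity of mutual information now give (11) with $P_1^2/P_2$ in place of $\tilde J$.

By integration by parts, $-NP_1$ is the $L^2$ inner product of $\psi$ with the score of $\tilde y$ given $U$. The admissible maps $\psi$ are dense in $L^2$. Thus the supremum of $P_1^2/P_2$ is the Fisher information per chip of $\tilde y$. This equals $\tilde J$, because $\tilde y$ has the conditional law of $\sqrt{1+\eta\gamma}\;y_{\tilde\tau}$. ∎

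We now iterate this step. Call a pair $(\beta,a)$ *attainable* if, for every $\epsilon'>0$, some mixing matrix with load in $[\beta,\beta+\epsilon']$ satisfies

$$f_U(\tau)\le a\tau^k+\epsilon'\qquad\text{for all }0\le\tau\le\sigma .$$

Increasing $\beta$ preserves attainability, since we can take direct sums and append zero columns.

**Lemma 8.** *For every $a^*>c_V$, the pair $(\beta,\,a^*\beta^{1-k})$ is attainable for all sufficiently large $\beta$.*

*Proof:* Put $\bar c(t)=\sup_{0<u\le t}\Delta_V(u)/u^k$. This is finite for $t<1$, and it tends to $c_V$ as $t\to0$. The choice $U=I_d$ shows that $(1,\bar c(\sigma))$ is attainable.

Let $a'>0$ and $0<b\le\frac1{2(1+2ka')}$. From $\log(1+u)\ge u-u^2/2$ for $u\ge0$, we obtain

$$G_b(\tau,2ka'\tau^k)\ge R\,\tau^k, \tag{12}$$

where

$$R=R(a',b)=ka'b\,(1-ka'b)-\bar c\big(b(1+2ka')\big)\,b^k(1+2ka')^k .$$

*Claim.* If $(\beta,a)$ is attainable, $0<a'<a$ and $R>0$, then $\big(\beta+(a-a')/R,\ a'\big)$ is attainable.

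To prove the claim, suppose that $f=f_U$ satisfies $f(\tau)\le\alpha\tau^k+\epsilon'$ on $[0,\sigma]$ for some $\alpha\in[a',a]$. Apply Lemma 7 with a small $\eta$. The constants $C_1,C_2,\dots$ below do not depend on $\eta$, $\epsilon'$, $\alpha$, $\tau$ or $U$. We show that

$$\limsup_{L\to\infty}f_{U_L}(\tau)\le(\alpha-\eta R)\tau^k+\epsilon'+C_1\eta^{3/2}. \tag{13}$$

If $f(\tau)\le\alpha\tau^k+\epsilon'-(R+1)\eta$, then (13) follows from $G_b\ge-\frac12$.

Otherwise, (10) and $0\le\tau-\tilde\tau\le\eta$ give $f(\tilde\tau)\ge\alpha\tilde\tau^k+\epsilon'-C_2\eta$. When $\tilde\tau\ge\sqrt\eta$, convexity yields

$$f'(\tilde\tau)\ge\frac{f(\tilde\tau)-f(\tilde\tau-\sqrt\eta)}{\sqrt\eta}\ge k\alpha\tilde\tau^{k-1}-C_3\sqrt\eta .$$

When $\tilde\tau<\sqrt\eta$, the same lower bound on $f'(\tilde\tau)$ holds because $f'\ge0$. Therefore

$$\tilde J-1=\frac{1+2\tilde\tau f'(\tilde\tau)}{1+\eta\gamma}-1\ge2ka'\tau^k-C_4\sqrt\eta .$$

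By (12) and the monotonicity and Lipschitz properties of $G_b$, we get $G_b(\tau,\tilde J-1)\ge R\tau^k-C_4\sqrt\eta$. This proves (13).

By (10), the functions $f_{U_L}$ share a Lipschitz constant. Hence one sufficiently large $L$ satisfies the bound in (13) for all $\tau$ simultaneously, with $C_1+1$ in place of $C_1$.

Repeat the step $j$ times with $\eta=(a-a')/(jR)$. The coefficient falls from $a$ to $a'$. The load increases by $(a-a')/R$ plus an arbitrarily small amount. The accumulated error is $O(j\eta^{3/2})$, which tends to zero as $j\to\infty$. This proves the claim.

For every $a'>0$, we have $R(a',b)>0$ when $b$ is small enough. So every positive coefficient is attainable at some finite load.

Now fix $\theta\in(0,1)$. Choose $a_1$ so small that, for all $a'\le a_1$, the value $b=(a'/c_V)^{1/(k-1)}$ is allowed and satisfies

$$R(a',b)\ge\theta\,(k-1)\,a'\,(a'/c_V)^{1/(k-1)} .$$

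This is possible because $c_Vb^k=a'b$. Let $(\beta_1,a_1)$ be attainable, and let $a<a_1$. Apply the claim along a sufficiently fine partition of $[a,a_1]$. The coefficient $a$ is then attainable at a load of at most

$$\beta_1+\theta^{-2}\int_a^{a_1}\frac{(c_V/u)^{1/(k-1)}}{(k-1)\,u}\,du\ \le\ \beta_1+\theta^{-2}\Big(\frac{c_V}a\Big)^{1/(k-1)} .$$

Take $a=a^*\beta^{1-k}$, with $\theta$ close enough to one that $\theta^{-2}(c_V/a^*)^{1/(k-1)}<1$. The right side is then at most $\beta$ for all large $\beta$. ∎

### C. Optimal Rate

Combining the two stages gives the result announced in (1).

**Theorem 9.** *For every sub-Gaussian, non-Gaussian symbol distribution and every $s>0$,*

$$\lim_{\rho\to0}\ \frac{\frac\rho2\log(1+s)-C(\rho,s)}{\big(\rho s/(1+s)\big)^k}=\frac{\kappa_k^2}{2\,k!}.$$

*Proof:* Theorem 5 gives the lower bound on the loss. For the upper bound, fix $\delta>0$, and take $B$ from Lemma 6. Put $\beta=d/(n\rho)$ and $a^*=(1+\delta)c_V$.

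Let $\rho$ be small, and let $\epsilon'>0$ be arbitrary. Lemma 8 provides a mixing matrix with load in $[\beta,\beta+\epsilon']$ and with $f_U(\sigma)\le a^*\beta^{1-k}\sigma^k+\epsilon'$. Fix a realization $U$ whose relative entropy at $\tau=\sigma$ is at most the average, and set

$$A=\sqrt s\;U\operatorname{diag}(B,\dots,B).$$

This matrix has $K=Qn/d\ge N/\rho$ columns and satisfies $AA^T=sI$, so it is admissible. Its whitened output has the law of $y_\sigma$. By (2),

$$\frac{I(x;y)}K\ge\frac NK\Big(\frac12\log(1+s)-a^*\beta^{1-k}\sigma^k-\epsilon'\Big).$$

Let $\epsilon'\to0$, so that $N/K\to\rho$. Using (9), we obtain

$$\Lambda(\rho,s)\le\rho\,a^*\beta^{1-k}\sigma^k\le(1+\delta)^2\,c\,\varepsilon^k .$$

Since $\delta$ is arbitrary, the theorem follows. ∎

**Corollary 10.** *Suppose that the first nonzero cumulant of $X$ beyond the variance has odd order $l$. Then, at every fixed SNR, the loss of random WBE signatures is at least a positive constant times $\rho^{-(k-l)}\Lambda(\rho,s)$ as $\rho\to0$.*

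*Proof:* Combine Lemma 1, Theorem 2 and Theorem 9. ∎

*Remark 4:* The matrices constructed above satisfy $AA^T=sI$. They therefore have the same singular values as random WBE signatures, and the entire gain comes from the singular vectors.

## VI. Numerical Examples

The table lists the leading terms given by Theorems 2 and 9. They are evaluated from the cumulants and are not simulation results. For a normalized on-off symbol that is on with probability $p$, put $\nu=p(1-p)$. Then

$$\kappa_3^2=\frac{1-4\nu}\nu,\qquad \kappa_4=\frac{1-6\nu}\nu,\qquad \kappa_6=\frac{1-30\nu+120\nu^2}{\nu^2}.$$

| Symbol distribution | Random WBE loss (at least) | Optimal loss |
|---|---|---|
| Uniform on $\pm1$ | $\varepsilon^4/12$ | $\varepsilon^4/12$ |
| Uniform 4-PAM | $0.0385\,\varepsilon^4$ | $0.0385\,\varepsilon^4$ |
| On-off, $p=1/10$ | $0.593\,\varepsilon^3$ | $0.544\,\varepsilon^4$ |
| On-off, $p=1/4$ | $\varepsilon^3/9$ | $\varepsilon^4/108$ |
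| On-off, $p(1-p)=1/6$ | $\varepsilon^3/6$ | $2\varepsilon^6/5$ |

For the two symmetric constellations, the columns agree. For the on-off symbols, the optimal design gains at least one power of $\varepsilon$. It gains three in the last row, where the fourth cumulant vanishes.

## VII. Conclusion

In this paper, we determine the leading term of the optimal rate loss of heavily loaded CDMA for every real sub-Gaussian symbol distribution. A test built on the linear estimates of the symbols shows that no signature matrix can avoid the loss due to the first nonzero even cumulant. A two-stage construction shows that every lower odd cumulant can be removed without increasing that loss to leading order. Randomly rotated WBE signatures do not remove them, and so they are not order-optimal for skewed symbols.

The result is asymptotic in the load. We do not determine $C(\rho,s)$ exactly at a fixed load. Unlike the converse, the construction is not uniform in the SNR, and it comes with no efficient decoder.

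## References

[1] M. Rupf and J. L. Massey, "Optimum sequence multisets for synchronous code-division multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[2] P. Viswanath and V. Anantharam, "Optimal sequences and sum capacity of synchronous CDMA systems," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[3] K. Kitagawa and T. Tanaka, "Optimization of sequences in CDMA systems: A statistical-mechanics approach," *Computer Networks*, vol. 54, 2010; arXiv:0810.0154.

[4] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[6] S. B. Korada and N. Macris, "Tight bounds on the capacity of binary input random CDMA systems," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

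[7] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[8] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," *Proc. Natl. Acad. Sci. USA*, vol. 116, 2019; arXiv:1708.03395.

[9] J. Barbier, N. Macris, M. Dia, and F. Krzakala, "Mutual information and optimality of approximate message-passing in random linear estimation," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[10] K. Takeda, S. Uda, and Y. Kabashima, "Analysis of CDMA systems that are characterized by eigenvalue spectrum," *Europhys. Lett.*, vol. 76, 2006.

[11] J. Barbier, N. Macris, A. Maillard, and F. Krzakala, "The mutual information in random linear estimation beyond i.i.d. matrices," in *Proc. IEEE ISIT*, 2018.

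[12] K. Alishahi, F. Marvasti, V. Aref, and P. Pad, "Bounds on the sum capacity of synchronous binary CDMA channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] M. Heidari Khoozani, A. Rashidinejad, M. H. Lotfi Froushani, P. Pad, and F. Marvasti, "Almost-optimum signature matrices in binary-input synchronous overloaded CDMA," arXiv:1012.2073.

[14] Y. Wu and S. Verdú, "Optimal phase transitions in compressed sensing," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[15] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[16] S. G. Bobkov, G. P. Chistyakov, and F. Götze, "Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem," *Ann. Probab.*, vol. 41, 2013.

[17] Y. Carmon and S. Shamai, "Lower bounds and approximations for the information rate of the ISI channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

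[18] N. Alon, "Explicit Ramsey graphs and orthonormal labelings," *Electron. J. Combin.*, vol. 1, R12, 1994.

[19] N. Alon and N. Kahale, "Approximating the independence number via the ϑ-function," *Math. Programming*, vol. 80, 1998.

[20] M. Aizenman, R. Sims, and S. L. Starr, "Extended variational principle for the Sherrington–Kirkpatrick spin-glass model," *Phys. Rev. B*, vol. 68, 2003.

[21] J.-C. Mourrat, "Hamilton–Jacobi equations for mean-field disordered systems," *Ann. H. Lebesgue*, vol. 4, 2021.

[22] M. Boué and P. Dupuis, "A variational representation for certain functionals of Brownian motion," *Ann. Probab.*, vol. 26, 1998.

[23] E. A. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," *Geom. Funct. Anal.*, vol. 19, 2009.

[24] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*. North-Holland, 1977.

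[25] A. Dembo, T. M. Cover, and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[26] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
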